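\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EG}{\mathbf{E}}
\newcommand{\ev}{\mathbf{e}}

\begin{document}
\title[Discrete negative moments in large degree]{The Gonek--Hejhal conjecture for almost all $L$-functions in a family of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the generalised Riemann hypothesis, we evaluate discrete negative moments of $L'(\rho,\pi)$ for almost every individual $\pi$ in a family of cusp forms on $\GL_n$ over $\mb Q$, as $n\to\infty$. The sums run over all zeros up to a power of the logarithm of the conductor, and no hypothesis on their spacing is made. For the second moment we obtain the asymptotic formula conjectured by Gonek. For the $2k$th moment we show that the exponent of Gonek and Hejhal is correct when $k\leqs 3/2$ and ceases to be correct beyond this point. The proofs rest on a mean value theorem for M\"obius polynomials whose length is an unbounded power of the conductor.
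\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a unitary cuspidal representation of $\GL_n$ over $\mb Q$ and write $1/L(s,\pi)=\sum_m\mu_\pi(m)m^{-s}$. This paper concerns the sums
\[
J_{-k}(T,\pi)=\sum_{0<\gamma\leqs T}\frac1{|L'(\rho,\pi)|^{2k}},\qquad k>0,
\]
taken over the non-trivial zeros $\rho=\frac12+i\gamma$. For the zeta function, Gonek \cite{G} and Hejhal \cite{H} predicted the order of magnitude $T(\log T)^{(k-1)^2}$. Gonek further predicted that
\begin{equation}\label{gonek}
\sum_{0<\gamma\leqs T}\frac1{|\zeta'(\rho)|^2}\sim\frac3{\pi^3}T\sim\frac1{2\pi}\sum_{m\leqs T}\mu(m)^2 .
\end{equation}
The random matrix model of Hughes, Keating and O'Connell \cite{HKO} supports both predictions. It also indicates that the first should break down for $k>3/2$, because of close pairs of zeros.

Lower bounds are well understood on the Riemann hypothesis. The predicted order was reached by Gonek \cite{G} for $k=1$, by Heap, Li and Zhao \cite{HLZ} for rational $k$, and by Gao and Zhao \cite{GZ} for real $k$. Milinovich and Ng \cite{MN} obtained one half of \eqref{gonek}, and Pearce-Crump \cite{PC} extended this to Dirichlet $L$-functions.

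Upper bounds are harder, since one very close pair of zeros can dominate the sum. Those of Bui, Florea and Milinovich \cite{BFM} apply after zeros with a close neighbour have been deleted; see also \cite{BFH} for continuous moments. To our knowledge there is no family of $L$-functions over $\mb Q$ for which the complete sum has been bounded above, or for which the transition at $k=3/2$ has been established. We do both for a family of growing degree.

Throughout, $n\to\infty$ and
\[
\ell=\log n,\qquad Q=\exp(n\ell^4),\qquad N=\log Q .
\]
Our family $\mc F_n$ consists of the unitary cuspidal representations of $\GL_n$ which are unramified at the odd primes and have a given supercuspidal type at $2$. They are counted with weights coming from the Kuznetsov formula. These weights form a probability measure $\mb P$, which is defined in Section \ref{weights}, and we write $\E$ for its expectation. \emph{Almost all} means outside a set of measure $o(1)$.

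Almost all $\pi$ have analytic conductor between $3^n$ and $Q^2$, so $\log Q$ takes the place of $\log T$ in the conjecture. By GRH we mean the Riemann hypothesis for the standard $L$-functions of all unitary cuspidal representations of all $\GL_m$ over $\mb Q$.

\begin{thm}\label{main}
Assume GRH. Fix $1<\theta<2$ and let $T=(\log Q)^\theta$. For almost all $\pi\in\mc F_n$ the zeros of $L(s,\pi)$ with $0<\gamma\leqs T$ are simple, and
\begin{equation}\label{main1}
J_{-1}(T,\pi)\sim\frac1{2\pi}\sum_{m\leqs T}|\mu_\pi(m)|^2 .
\end{equation}
Moreover, fix $0<k<\sqrt{1+\theta}$. Then for almost all $\pi\in\mc F_n$,
\begin{align}
J_{-k}(T,\pi)&=T(\log Q)^{(k-1)^2+o(1)}&&\text{if }k\leqs3/2,\label{main2}\\
J_{-k}(T,\pi)&\geqs T(\log Q)^{(k-1)^2+\delta}&&\text{if }k>3/2,\label{main3}
\end{align}
where $\delta=\delta(k,\theta)>0$.
\end{thm}

Any $\theta>5/4$ covers the whole range $0<k\leqs3/2$ and shows that it cannot be enlarged. The condition $k<\sqrt{1+\theta}$ is the usual one for an interval of this length to contain the values responsible for the $2k$th moment (cf.\ \cite{AOR}). The theorem says nothing about $\zeta(s)$ itself, since it is essential that the degree grows. For $k\ne1$ we determine only the power of the logarithm.

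We divide the proof into three propositions, in which GRH is assumed and $T$ is as above.

\begin{prop}\label{upper}
Let $0<k\leqs3/2$. For almost all $\pi$ the zeros with $|\gamma|\leqs T+1$ are simple and $J_{-k}(T,\pi)\leqs Tn^{(k-1)^2+o(1)}$.
\end{prop}

\begin{prop}\label{lower}
Let $0<k<\sqrt{1+\theta}$ and let $\epsilon>0$ be small in terms of $k$ and $\theta$. For almost all $\pi$ we have $J_{-k}(T,\pi)\geqs Tn^{(k-1)^2+\epsilon(2k-3)-o(1)}$.
\end{prop}

\begin{prop}\label{second}
Formula \eqref{main1} holds for almost all $\pi$.
\end{prop}

Note that $\log Q=n^{1+o(1)}$. We obtain \eqref{main2} on letting $\epsilon\to0$, and \eqref{main3} on keeping $\epsilon$ fixed. Thus the propositions imply Theorem \ref{main}.

All three depend on a mean value theorem. Let $\lambda=(\lambda_p)$ assign to each odd prime a partition with at most $n$ parts, all but finitely many being empty. Put $m(\lambda)=\prod_p p^{|\lambda_p|}$. Let $s_\lambda(\pi)$ be the product of the Schur polynomials $s_{\lambda_p}$ evaluated at the Satake parameters of $\pi_p$.

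A \emph{Hecke polynomial} is a finite linear combination of the $s_\lambda$, and its \emph{length} is the largest $m(\lambda)$ which occurs. Let $\langle\,,\rangle$ be the inner product for which the $s_\lambda$ are orthonormal. This is the mean value obtained when the Satake parameters are the eigenvalues of independent Haar distributed matrices in $U(n)$. Finally, let
\[
M(s)=\sum_{m\text{ odd}}\frac{\mu_\pi(m)}{m^s}\chi\Big(\frac mX\Big),\qquad X=\exp(n^2)=Q^{n/\ell^4},
\]
where $\chi$ is the smooth cutoff fixed in Section \ref{weights}. Given a fixed $K\geqs0$, we call a Hecke polynomial \emph{admissible} if it is a product $B\,M(s_1)\cdots M(s_j)$ with $j\leqs K$. Here $B$ has length and norm at most $e^n$, while $\frac12\leqs\Re s_i\leqs\frac34$ and $|\Im s_i|\leqs n^2$.

\begin{thm}\label{mvt}
If $A,A'$ have length at most $Q^{1/2}$ then $\E[A\ol{A'}]=\langle A,A'\rangle$. If GRH holds and $A,A'$ are admissible then
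\[
\E[A\ol{A'}]=\langle A,A'\rangle+O_K(Q^{-1/2}).
\]
\end{thm}

\begin{rems}${}$

$\bullet$ The Ramanujan conjecture is not assumed. We need only the bounds of Jacquet and Shalika \cite{JS}, by which all local factors are holomorphic for $\Re s\geqs1/2$.

$\bullet$ The first statement is of the same kind as the large sieve inequalities of Blomer \cite{B} and Jana \cite{J}, in which $n$ is fixed and the length is at most the conductor. Our archimedean weight is modelled on the analytic newvectors used in \cite{J}.

$\bullet$ The second statement is false for general coefficients, since a long smooth sum of Hecke eigenvalues is negligible; compare \cite{IL}. We prove it by bounding the off-diagonal terms by mean values over families of much smaller conductor, where GRH can be applied crudely. The idea of passing to a smaller conductor comes from the asymptotic large sieve \cite{CIS} and from Baluyot, Chandee and Li \cite{BCL}. Here the passage is made by the geometry of numbers.
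\end{rems}

Let us indicate why a large degree helps. A polynomial of length $Q^H$ distinguishes zeros which are $1/H$ of a mean spacing apart. Among $T\log Q$ zeros the smallest gap should be about $(T\log Q)^{-1/3}$ mean spacings, so we need $H^3>T\log Q$. A family on $\GL_n$ of conductor $Q$ has roughly $Q^n$ members, which leaves room for $H$ to be nearly $n$. When $\log Q$ is also close to $n$, every zero up to height $(\log Q)^{2-\epsilon}$ is resolved. In this sense Theorem \ref{mvt} plays the part of Farmer's long mollifiers \cite{F}.

In Section \ref{prelim} we define the weights and deduce a Gaussian model from Theorem \ref{mvt}. Sections \ref{supper}, \ref{slower} and \ref{ssecond} contain the proofs of the three propositions. In Section \ref{smvt} we reduce Theorem \ref{mvt} to Proposition \ref{small}, which is proved in Section \ref{ssmall}.

\section{The family and a Gaussian model}\label{prelim}

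\subsection{The weights}\label{weights}
Fix an even smooth $\phi\geqs0$ supported in $[-\frac12,\frac12]$, with $\int\phi^2=1$ and $\phi^{(j)}\ll(Cj)^{2j}$. Fix $0\leqs\chi\leqs1$ satisfying the same derivative bounds, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Its Mellin transform satisfies $\widetilde\chi(w)\ll|w|^{-1}e^{-c\sqrt{|w|}}$ in fixed vertical strips.

On $\mb R^n$ put $\Phi(x)=\prod_i(\phi*\phi)(x_i)$. Then $0\leqs\Phi\leqs\Phi(0)=1$, and $\Phi(x)=0$ for $|x|>\sqrt n$. Also $\widehat\Phi$ is a probability density, $\Phi(x)\geqs1-O(|x|^2)$, and $\int|\xi|^{2b}\widehat\Phi(\xi)d\xi\leqs(nb)^{O(b)}$.

\begin{lem}\label{arch}
Let $U\subset\GL_n$ be the upper unipotent group and let $\psi(u)=\psi_0(\frac12\sum u_{i,i+1})$, where $\psi_0$ is the standard character of $\mb A/\mb Q$. There is a smooth unit vector $W_\infty\in L^2(U(\mb R)\backslash\GL_n(\mb R),\psi)$, supported in $U(\mb R)\{b:\|b-1\|\leqs\frac1{10}\}$, such that
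\begin{equation}\label{deriv}
\|X_1\cdots X_jW_\infty\|\leqs n^{c_0j}\qquad(j\leqs n^3)
\end{equation}
for all $X_i\in\mathfrak{gl}_n(\mb R)$ of operator norm at most $1$. Here $c_0$ is absolute.
\end{lem}

\begin{proof}
For lower triangular $b$ put $w(ub)=\psi(u)\prod_{i\geqs j}\phi(n^2(b_{ij}-\delta_{ij}))$. The invariant measure has density $\asymp1$ in these coordinates, so $\|X_1w\|\leqs n^{O(1)}\|w\|$. Let $R$ average right translates against a probability density proportional to $\prod_{i,j}\phi(n^C(g_{ij}-\delta_{ij}))$. For a large constant $C$, the vector $R^{n^3}w$ has the required support and norm at least $\|w\|/2$.

Write $\|v\|_j$ for the supremum of $\|X_1\cdots X_jv\|$. Moving $j-1$ derivatives past the translation and integrating by parts in the other gives $\|Rv\|_j\leqs n^{O(1)}\|v\|_{j-1}$ for $j\leqs n^3$. Iterating, we may take $W_\infty$ proportional to $R^{n^3}w$.
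\end{proof}

At a prime $p$ we let $W_p$ be supported on $U(\mb Q_p)\GL_n(\mb Z_p)$. For odd $p$ we put $W_p(uk)=\psi(u)$. For $p=2$ we put $W_2(uk)=\psi(u)w_2(k\bmod2)$, where $w_2$ is a non-zero Whittaker function of a cuspidal representation of $\GL_n(\mb F_2)$; see \cite{Ge}. Let $W^0=W_\infty\prod_pW_p$, scaled to have norm $1$ on $U(\mb A)\backslash\GL_n(\mb A)$.

Suppose that $W(ug)=\psi(u)W(g)$, and that $W$ is smooth and compactly supported modulo $U(\mb A)$. We form the Poincar\'e series
\[
P_W(g)=\sum_{\gamma\in U(\mb Q)\backslash\GL_n(\mb Q)}W(\gamma g)\qquad\text{on}\qquad\mc X=\GL_n(\mb Q)\backslash\GL_n(\mb A).
\]
The spectral decomposition of $L^2(\mc X)$ expresses $\|P_W\|^2$ as the mass of a measure $m_W$ on automorphic representations. For convenience we label each representation by its contragredient. By unfolding, only generic representations occur. By \cite{MW} these are isobaric sums of unitary cuspidal representations, and we call them \emph{isobaric} for short.

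Vectors will be rows, and $\ev=(0,\dots,0,1)$. For $\xi\in\mb R^n$ put $W^0_\xi(g)=e^{2\pi iQ\xi\cdot\ev g_\infty}W^0(g)$. We define $\mb P$ to be the distribution of $\pi_0\otimes|\det|^{i\tau}$, where
\[
\pi_0\text{ has distribution }\int m_{W^0_\xi}\,\widehat\Phi(\xi)\,d\xi
\]
and $\tau$ is independent of $\pi_0$ and uniform on $[0,e^{\ell^2}]$.

The series $P_{W^0_\xi}$ transforms under $\GL_n(\mb Z_2)$ by a cuspidal representation of $\GL_n(\mb F_2)$. By the Iwasawa decomposition its constant terms vanish. Hence $\pi$ is cuspidal, $\pi_2$ is supercuspidal, and $L(s,\pi)$ has no Euler factor at $2$. The first part of Theorem \ref{mvt} shows that $\mb P$ has mass $1$. It also shows that the $\mu_\pi(p)$ are asymptotically Gaussian, so the twists of any one form have measure $o(1)$.

\subsection{Removing exceptional forms}
From now on we assume GRH. Write $L_\infty(s,\pi)=\prod_j\Gamma_{\mb R}(s+\kappa_j)$, and let $C(\pi)=q_\pi\prod_j(3+|\kappa_j|)$ be the analytic conductor.

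\begin{lem}\label{crude}
If $\pi$ is isobaric and $n^{-2}\leqs\beta\leqs1$ then
\[
|L(\tfrac12+\beta+it,\pi)|^{-1}\leqs\big(C(\pi)(1+|t|)^n\big)^{O(\ell)}.
\]
\end{lem}

\begin{proof}
Compare $s=\frac12+\beta+it$ with $s+2$ in the Hadamard product. Each zero satisfies $\log|(s+2-\rho)/(s-\rho)|\ll\ell\,\Re(s+2-\rho)^{-1}$, and these real parts sum to $O(\log(C(\pi)(1+|t|)^n))$. The gamma factors contribute $\prod_j2\pi/|s+\kappa_j|\leqs(2\pi n^2)^n$. The arithmetic conductor and any poles contribute at most $1$, and $|L(s+2,\pi)|^{-1}\leqs\zeta(2)^n$.
\end{proof}

Put
\[
\eta=(\log\ell)^{-1/2},\quad\log x=\frac N{4\eta\ell},\quad\alpha=\frac2{\log x},\quad\log y=\frac n{\ell^6},\quad\beta_0=\frac{\ell^6}{n^2}.
\]
Thus $\alpha=n^{-1+o(1)}$, $\alpha N=o(\ell)$ and $\alpha\log y=o(\ell^{-9})$. Write $-L'/L(s,\pi)=\sum\Lambda(m)a_\pi(m)m^{-s}$ and
\[
D(t)=\sum_{\ell^{10}<m\leqs y}\frac{\Lambda(m)a_\pi(m)}{m^{1/2+it}\log m},\qquad Y(t)=\Re D(t).
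\]
Let $D_0(t)$ be the same sum over $1<m\leqs\ell^{10}$. For $0<\beta\leqs\alpha$ define
\[
Z_\beta(t)=L(\tfrac12+\beta+it,\pi)e^{-D_0(t)-D(t)},\qquad R_\beta(t)=\prod_\gamma\Big(\frac{\alpha^2+(t-\gamma)^2}{\beta^2+(t-\gamma)^2}\Big)^{1/2}.
\]

\begin{lem}\label{good}
There is a set $\mc G$, whose complement has measure $O_A(n^{-A})$ for every $A$, on which the following hold uniformly for $|t|\leqs n^3$ and $0<\beta\leqs\beta'\leqs\alpha$. We have $|D(t)|\leqs\ell^2$, $D_0(t)=o(\ell)$, $\alpha D'(t)=o(1)$, and
\begin{gather}
\Sigma(t):=\sum_\gamma\frac{\alpha^2}{\alpha^2+(t-\gamma)^2}=o(\ell),\label{count}\\
|L(\tfrac12+\beta+it,\pi)|^{-1}=n^{o(1)}e^{-Y(t)}R_\beta(t),\qquad|Z_\beta(t)|^{-1}=n^{o(1)}R_\beta(t),\label{product}\\
R_\beta(t)\leqs n^{o(1)}R_{\beta'}(t)\prod_{|t-\gamma|<\beta'}\frac{2\beta'}{\beta+|t-\gamma|}.\label{scales}
\end{gather}
\end{lem}

\begin{proof}
We first require that $\log C(\pi)\leqs2N$ and that all $|\Im\kappa_j|\geqs n^4$. The first condition fails with probability $O(Q^{-1/2})$, by Lemma \ref{cond} below with $b=h=1$ and $\delta=1/Q$. The second fails with probability $O(n^5e^{-\ell^2})$ because of the twist. The logarithmic derivative of $q_\pi^{s/2}L_\infty(s,\pi)$ is then $O(N)$ in the region of interest.

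With Selberg's weights $0\leqs\Lambda_x\leqs\Lambda$, which equal $\Lambda$ up to $x$ and vanish beyond $x^2$, put
\[
S_1(t)=\sum_m\frac{\Lambda_x(m)a_\pi(m)}{m^{1/2+\alpha+it}},\qquad S_2(t)=\sum_m\frac{\Lambda_x(m)a_\pi(m)}{m^{1/2+\alpha+it}\log m}.
\]
We bound such sums by high moments, as in \cite{So}. Let $S(t)=\sum_{p^j\leqs x^2}c(p^j)a_\pi(p^j)/(jp^{j/2+ijt})$ and $V=\sum|c(p^j)|^2/(jp^j)$, and take $r=\lfloor\eta\ell\rfloor$. Then $S^r$ has length at most $Q^{1/2}$. Theorem \ref{mvt} and \eqref{hall} below give $\E|S^r|^2\leqs r!V^r$ and $\E|(S^r)'|^2\leqs N^2r!V^r$. By Sobolev's inequality,
\[
\E\sup_{|t|\leqs n^3}|S(t)|^{2r}\ll n^5(rV)^r .
\]
For $D_0$, $D'/\log y$, $\alpha S_1$ and $S_2-D$ we have $V\ll\log\ell$, and we require each of them to be at most $\eta\ell$ in modulus. For $D$ we have $V\ll\ell$, and we require $|D|\leqs\ell^2$. These conditions fail with probability $\ll n^5\exp(-\frac12\ell\sqrt{\log\ell})$. This defines $\mc G$.

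Selberg's explicit formula \cite{Se} states that
\[
\frac{L'}L(s,\pi)=-\sum_m\frac{\Lambda_x(m)a_\pi(m)}{m^s}+\frac1{\log x}\sum_\rho\frac{x^{\rho-s}-x^{2(\rho-s)}}{(s-\rho)^2},
\]
where the trivial zeros are included. At $s=\frac12+\sigma+it$ with $\sigma\geqs\alpha$, the last term has modulus at most $x^{-\sigma}(\Sigma(t)/\alpha+1)$. The Hadamard product gives $\Sigma(t)/\alpha=\Re L'/L(\frac12+\alpha+it,\pi)+O(N)$. Since $x^{-\alpha}=e^{-2}$, we get $\Sigma(t)\ll\alpha|S_1(t)|+\alpha N$, which is \eqref{count}.

Integrating over $\sigma\geqs\alpha$ now gives $\log|L(\frac12+\alpha+it,\pi)|=Y(t)+o(\ell)$. Passing from $\alpha$ to $\beta$ by the Hadamard product gives \eqref{product}. Finally, a zero with $u=|t-\gamma|\geqs\beta'$ contributes at most $\exp(\beta'^2/2u^2)\leqs\exp(\alpha^2/(\alpha^2+u^2))$ to $R_\beta/R_{\beta'}$. This proves \eqref{scales}.
\end{proof}

\subsection{The model}
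Replace $a_\pi(p^j)$, for odd $p$, by $\sqrt j\,\xi_{p,j}$, where the $\xi_{p,j}$ are independent standard complex Gaussians. Write $\EG$ for the resulting expectation. It induces the Hall inner product on symmetric functions, for which all Schur functions are orthonormal \cite[I.4]{M}; compare \cite{DS}. Restriction to $n$ variables is the orthogonal projection which deletes the partitions with more than $n$ parts. In particular, for any polynomial $A$ in the $a_\pi(p^j)$,
\begin{equation}\label{hall}
\langle A,A\rangle\leqs\EG|A|^2 .
\end{equation}
We will use the weight $G(t)=\exp(-(Y(t)+k\ell)^2)$ to select the values of $Y$ which matter for the $2k$th moment.

\begin{lem}\label{transfer}
Let $\Psi$ be a product of boundedly many factors $e^{cY(t)}$, $|Z_\beta(t)|^{-2}$ and $G(t)$. The parameters may differ from factor to factor, with $c$ real and bounded, $\beta_0\leqs\beta\leqs\alpha$ and $|t|\leqs n^2$. Then
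\[
\E[1_{\mc G}\Psi]=\EG\Psi+O_A(n^{-A}).
\]
\end{lem}

\begin{proof}
We have $G(t)=(4\pi)^{-1/2}\int e^{-z^2/4+iz(Y(t)+k\ell)}dz$. It suffices to prove the lemma uniformly with factors $e^{izY(t)}$, $|z|\leqs\ell$, in place of the factors $G(t)$, since the tails then contribute $n^{O(1)}e^{-\ell^2/4}$.

Now $\Psi=\mc A\ol{\mc A'}$, where $\mc A$ and $\mc A'$ have the form $e^S\prod_jL(s_j,\pi)^{-1}$. Here $S$ is a combination of boundedly many values of $D$ and $D_0$, with coefficients $O(\ell)$. The variables $z$ cancel in $\mc A\mc A'$, so $\EG|\mc A\mc A'|^2\leqs n^{O(1)}$. Both $\mc A$ and $\mc A'$ are $\exp(O(\ell^3))$, pointwise on $\mc G$ and also in any fixed $L^p$ norm of the model.

For $s=\frac12+\beta+it$ we have
\begin{equation}\label{approx}
M(s)-\frac1{L(s,\pi)}=\frac1{2\pi i}\int_{(-\beta/2)}\frac{\widetilde\chi(w)X^w}{L(s+w,\pi)}\,dw\ll e^{-\ell^5}\qquad\text{on }\mc G.
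\end{equation}
Indeed $X^{-\beta/2}\leqs e^{-\ell^6/2}$. For $|w|\leqs n^3/2$ we have $1/L\ll\exp(O(\ell^2))$ by \eqref{count} and \eqref{product}, and for larger $w$ we use Lemma \ref{crude} and the decay of $\widetilde\chi$. By Minkowski's inequality, \eqref{approx} also holds in the $L^p$ norms of the model.

Following \cite{Ha}, replace $e^S$ by its Taylor polynomial of degree $\lfloor\ell^5\rfloor$. This has length at most $e^{n/\ell}$, and the error is again $O(e^{-\ell^5})$ in both senses. We obtain approximations $A,A'$ to $\mc A,\mc A'$, with error $O(e^{-\ell^5/2})$, such that $A$, $A'$ and $AA'$ are admissible. By Cauchy--Schwarz, Theorem \ref{mvt} and \eqref{hall}, the complement of $\mc G$ contributes $O_A(n^{-A})$ to $\E[A\ol{A'}]$. Hence $\E[1_{\mc G}\Psi]$ equals $\langle A,A'\rangle$ up to an acceptable error.

It remains to restore the partitions with more than $n$ parts. These have degree greater than $n$ at some odd prime. In the model $\mc A=\exp(\sum c_{p,j}\xi_{p,j})$ with $c_{p,j}\ll\ell p^{-j/2}$. By Rankin's trick, the squared norm of this part of $\mc A$ is at most
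\[
\EG|\mc A|^2\sum_{p\geqs3}p^{-n/2}\exp\Big(\sum_j|c_{p,j}|^2p^{j/2}\Big)\ll e^{-n/3}.
\]
The same holds for $\mc A'$, and the lemma follows.
\end{proof}

We record the covariances in the model, which follow from the prime number theorem on RH. The variance of $Y(t)$ is $\frac12\ell+O(\log\ell)$. The covariance $C(u)$ of $Y(t)$ and $Y(t+u)$ satisfies
\begin{equation}\label{cov}
C(u)\leqs\tfrac12\log(1/|u|)+O(1)\quad(|u|\leqs1),\qquad C(u)=o(1)\quad(1\leqs|u|\leqs n^2).
\end{equation}
The covariance of $\log Z_\beta(t)$ and $\log Z_{\beta'}(t+u)$ is $\log(\alpha/(\beta+\beta'))+O(\log\ell)$ at $u=0$, and is $o(1)$ for $1\leqs|u|\leqs n^2$. The covariance of any $\log Z_\beta(t)$ with any $D(t')$ is $O(\beta\log y)=o(1)$.

Multiplying a Gaussian measure by the exponential of a linear form shifts its mean by the covariance with that form. Thus for $\beta=\alpha/H\leqs\beta'=\alpha/H_1\leqs\alpha$ and $j=0,1,2$,
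\begin{align}
\EG\,e^{-2kY(t)}|Z_\beta(t)|^{-2j}&=n^{k^2+o(1)}H^{j^2},\label{m1}\\
\EG\,G(t)|Z_\beta(t)|^{-2j}&=n^{-k^2+o(1)}H^{j^2},\label{m2}\\
\EG\,G(t)|Z_\beta(t)|^{-4}|Z_{\beta'}(t)|^{-2}&=n^{-k^2+o(1)}H^4H_1^5.\label{m3}
\end{align}
In the next three sections we work on $\mc G$. We use Lemma \ref{transfer}, \eqref{product} and Markov's inequality without further comment.

\section{Proof of Proposition \ref{upper}}\label{supper}

Let $d_\gamma$ be the minimum of $\alpha$ and the distance from $\gamma$ to the nearest other ordinate, with $d_\gamma=0$ at a multiple zero. Put $H_0=\alpha/\beta_0=n^{1+o(1)}$. If $d_\gamma<\beta_0$ then $R_{\beta_0}(t)\gg H_0^2$ for $|t-\gamma|\leqs\beta_0$. If moreover $|\gamma|\leqs T+1$, the integral of $R_{\beta_0}^4$ over $|t|\leqs T+2$ is $\gg\beta_0H_0^8$. By \eqref{m1} its mean is $Tn^{o(1)}H_0^4$. Hence, outside a set of measure $Tn^{-2+o(1)}=o(1)$,
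\begin{equation}\label{sep}
d_\gamma\geqs\beta_0\qquad(|\gamma|\leqs T+1).
\end{equation}

At a simple zero, letting $\beta\to0$ in \eqref{product} gives
\begin{equation}\label{der}
\frac1{|L'(\rho,\pi)|}=n^{o(1)}\alpha e^{-Y(\gamma)}R^*(\gamma),\qquad R^*(\gamma)=\prod_{\gamma'\ne\gamma}\Big(1+\frac{\alpha^2}{(\gamma-\gamma')^2}\Big)^{1/2}\geqs\frac\alpha{d_\gamma}.
\end{equation}
Suppose that $\beta_0\leqs\beta\leqs d_\gamma<2\beta$ and put $H=\alpha/\beta$. We claim that
\[
R_\beta(t)\geqs n^{-o(1)}HR^*(\gamma)\qquad(|t-\gamma|\leqs\beta).
\]
The zero $\gamma$ contributes $\gg H$ on the left. Each of the $o(\ell)$ other zeros within $2\alpha$ of $\gamma$ contributes at least a constant times its factor in $R^*$. The remaining zeros contribute at least $1$ on the left and, by \eqref{count}, $n^{o(1)}$ on the right. This proves the claim.

Since $R^*(\gamma)\geqs H/2$ and $k\leqs2$, it follows that $R^*(\gamma)^{2k}\leqs n^{o(1)}H^{2k-8}R_\beta(t)^4$. We average this over $|t-\gamma|\leqs\beta$. These intervals have bounded overlap, and $Y$ varies by $o(1)$ on each. For an interval $I\subset[-T-1,T+1]$ of length at least $1$, formula \eqref{m1} then gives
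\begin{equation}\label{dyadic}
\begin{split}
\E\,1_{\mc G}\sum_{\substack{\gamma\in I\\\beta\leqs d_\gamma<2\beta}}\frac1{|L'(\rho,\pi)|^{2k}}&\leqs\frac{\alpha^{2k}H^{2k-8}}\beta\,|I|\,n^{k^2+o(1)}H^4\\
&=|I|\,n^{(k-1)^2+o(1)}H^{2k-3}.
\end{split}
\end{equation}
When $k\leqs3/2$ the last factor is at most $1$. Summing over $O(\ell)$ dyadic values of $\beta$ and using \eqref{sep} completes the proof.

\section{Proof of Proposition \ref{lower}}\label{slower}

Let $H=n^\epsilon$ and $\beta=\alpha/H$, and consider
\[
S=\int_1^{T-1}G(t)|Z_\beta(t)|^{-4}dt .
\]
We first show that $S$ is close to its mean, and then that it comes from pairs of zeros.

\subsection{Computing $S$}
Let $V=\frac12+\EG Y(t)^2$. Evaluating the Gaussian integrals gives
\[
\frac{\EG\,G(t)G(t+u)}{(\EG\,G(t))^2}=\frac V{\sqrt{V^2-C(u)^2}}\exp\Big(\frac{k^2\ell^2}V-\frac{k^2\ell^2}{V+C(u)}\Big).
\]
Including the factors $|Z_\beta|^{-4}$ shifts $k\ell$ by $o(1)$ in each variable, and multiplies the ratio by the corresponding ratio for $|Z_\beta|^{-4}$. By \eqref{cov} the full ratio is $1+o(1)$ for $1\leqs|u|\leqs T$. For $|u|=n^{-s}$ with $0\leqs s\leqs1$ it is at most $H^8n^{2k^2s/(1+s)+o(1)}$, and the bound for $s=1$ remains valid for smaller $u$. Now
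\[
\max_{0\leqs s\leqs1}\Big(\frac{2k^2s}{1+s}-s\Big)\leqs\max(1,k^2-1)<\theta .
\]
So for small $\epsilon$ the range $|u|\leqs1$ is negligible in the second moment of $S$. Chebyshev's inequality and \eqref{m2} show that for almost all $\pi$,
\begin{equation}\label{S}
\int_1^{T-1}G(t)R_\beta(t)^4dt=Tn^{-k^2+o(1)}H^4 .
\end{equation}

\subsection{Passing to the zeros}
Let $H_1=n^{\epsilon_1}$ with $0<\epsilon_1<\epsilon/3$, and let $\beta'=\alpha/H_1$. By \eqref{m3}, the $t$ with $R_{\beta'}(t)>H_1^{11/4}$ contribute at most a proportion $n^{o(1)}H_1^{-1/2}$ of \eqref{S}, for almost all $\pi$. We discard them. The remaining $t$ have at most two zeros within distance $\beta'$, since three would give $R_{\beta'}(t)\gg H_1^3$.

By \eqref{scales} and \eqref{m2}, the remaining $t$ with no such zero contribute at most $Tn^{-k^2+o(1)}H_1^{11}$, which is negligible. For the others let $\gamma$ be the nearest ordinate. Any further ordinate is at distance at least $d_\gamma/2$ from $t$, so \eqref{scales} gives
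\[
R_\beta(t)\leqs n^{o(1)}H_1^{11/4}\frac\alpha{\beta+|t-\gamma|}\min\Big(H,\frac\alpha{d_\gamma}\Big).
\]
Completing the square shows that $G(t)\ll n^{-2k^2}e^{-2kY(\gamma)}$. Since $k<2$, we also have $\min(H,\alpha/d_\gamma)^4\leqs H^{4-2k}R^*(\gamma)^{2k}$. Integrating over $t$ and using \eqref{der}, we find
\[
Tn^{-k^2}H^4\leqs n^{-2k^2+o(1)}H_1^{11}\,\alpha H^3\,H^{4-2k}\,\alpha^{-2k}J_{-k}(T,\pi).
\]
Thus $J_{-k}(T,\pi)\geqs Tn^{(k-1)^2-o(1)}H^{2k-3}H_1^{-11}$. As $\epsilon_1$ is arbitrary, the proposition follows.

\section{Proof of Proposition \ref{second}}\label{ssecond}

Let $H=n^{(\theta-1)/2}$ and $\beta=\alpha/H$, so that $\beta\geqs\beta_0$ and $\beta T\to\infty$. Put
\[
I=\frac\beta\pi\int_0^T|M(\tfrac12+\beta+it)|^2dt,\qquad S=\frac1{2\pi}\sum_{m\leqs T}|\mu_\pi(m)|^2 .
\]

\subsection{Comparing $J_{-1}$ with $I$}
By \eqref{approx} we may replace $M$ by $1/L$ in $I$. Let $\beta'=\beta H^{1/20}$ and $\delta=\beta H^{1/10}$. Call $\gamma$ isolated if $d_\gamma\geqs\delta/2$. For such a zero and $|s-\rho|\leqs2\beta'$, the Hadamard product and \eqref{count} give
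\[
\frac{L'}L(s,\pi)-\frac1{s-\rho}\ll\sum_{0<|\gamma'-\gamma|\leqs1}\frac1{|\gamma-\gamma'|}+N\ll\frac{\ell^2}\delta .
\]
Hence $L(s,\pi)\sim L'(\rho,\pi)(s-\rho)$ in this disc, and
\[
\frac\beta\pi\int_{|t-\gamma|\leqs\beta'}\frac{dt}{|L(\frac12+\beta+it,\pi)|^2}=\frac{1+o(1)}{|L'(\rho,\pi)|^2}.
\]
These intervals are disjoint. A point $t$ outside all of them either has no zero within $\beta'$, or has two zeros within $\delta$.

In the first case $R_\beta\leqs n^{o(1)}R_{\beta'}$ by \eqref{scales}. By \eqref{m1} the mean contribution to $I$ is at most $\beta Tn^{1+o(1)}\alpha/\beta'=Tn^{o(1)}H^{-1/20}$. In the second case $R_\beta\gg H^{9/5}$, so $R_\beta^2\ll H^{-18/5}R_\beta^4$. The mean contribution is then at most $\beta Tn^{1+o(1)}H^{2/5}=Tn^{o(1)}H^{-3/5}$.

By \eqref{sep} and \eqref{dyadic}, the zeros which are not isolated contribute at most $Tn^{o(1)}\delta/\alpha$ to $J_{-1}$. Likewise the zeros within $1$ of $0$ or $T$ contribute $n^{o(1)}$. Therefore $J_{-1}(T,\pi)=(1+o(1))I+o(T)$ for almost all $\pi$.

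\subsection{Computing $I$}
On expanding $\E|I-S|^2$ we meet only mean squares of admissible polynomials. By Theorem \ref{mvt} we may therefore compute it, up to $o(1)$, with Haar distributed Satake parameters. For odd $p$, $\mu_\pi(p^j)$ is $(-1)^j$ times the elementary symmetric polynomial $e_j$. Pieri's rule gives
\begin{equation}\label{four}
\big|\langle\mu_\pi(m_1)\mu_\pi(m_2),\mu_\pi(m_3)\mu_\pi(m_4)\rangle\big|\leqs\tau\big((m_1,m_2,m_3,m_4)\big)\,1_{m_1m_2=m_3m_4},
\end{equation}
where $\tau$ is the divisor function. With $c_m=m^{-1/2-\beta}\chi(m/X)$ we have
\[
I=\frac\beta\pi\sum_{(a,b)=1}I_{a,b}\int_0^T(b/a)^{it}dt,\qquad I_{a,b}=\sum_d\mu_\pi(da)\ol{\mu_\pi(db)}c_{da}c_{db}.
\]
By \eqref{four} the $I_{a,b}$ are orthogonal and have mean square $\ll\beta^{-2}(ab)^{-1-2\beta}$. So the terms with $a\ne b$ have total mean square
\[
\ll\sum_{a<b}\frac{\min(T,1/\log(b/a))^2}{(ab)^{1+2\beta}}\ll\sum_a\frac T{a^{1+2\beta}}\ll\frac T\beta=o(T^2).
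\]

For the diagonal write $|\mu_\pi|^2=1*f$. Then $f(p)$ has mean zero for odd $p$, and $f(p^j)$ has mean square $O(j+1)$. By independence, the mean of $f(d)f(d')/dd'$ is bounded in modulus by a summable array which does not depend on $n$.

Both $(\beta T/\pi)I_{1,1}$ and $S$ have the form $\frac T{2\pi}\sum_df(d)w(d)/d$. The weights are $w(d)=2\beta d\sum_mc_{dm}^2$ and $w(d)=(d/T)\lfloor T/d\rfloor$ respectively. They are bounded and tend to $1$ for each fixed $d$. By dominated convergence, $\E|I-S|^2=o(T^2)$.

Finally we check that $S/T$ is seldom small. Taking $w$ to be the indicator of the $\ell$-smooth numbers, and using the first part of Theorem \ref{mvt}, we see in the same way that $2\pi S/T$ differs by $o(1)$ in mean square from
\[
\prod_{p\leqs\ell}\Big(1-\frac1p\Big)\sum_j\frac{|\mu_\pi(p^j)|^2}{p^j}\gg\exp\Big(\sum_{2<p\leqs\ell}\Big(\frac{|\mu_\pi(p)|^2-1}p-\frac{|\mu_\pi(p)|^4}{p^2}\Big)\Big).
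\]
The exponent is bounded in $L^1(\mb P)$. Hence an error $o(T)$ is $o(S)$ for almost all $\pi$, and the proposition follows.

\section{Proof of Theorem \ref{mvt}}\label{smvt}

Twisting by $|\det|^{i\tau}$ preserves $\langle\,,\rangle$ and replaces $M(s)$ by $M(s+i\tau)$. We may therefore omit the twist, provided we allow $|\Im s_j|\leqs2e^{\ell^2}$ in admissible polynomials. These have length and norm $\exp(O(n^2))$.

\subsection{Initial manipulations}
For odd $p$ let
\[
T_jW(g)=p^{-j(n-1)/2}\sum_xW(gx^{-1}),
\]
where $x$ runs over the integral matrices at $p$ with $v_p(\det x)=j$, modulo $\GL_n(\mb Z_p)$ on the left. We identify $T_j$ with the complete symmetric polynomial of degree $j$. A Hecke polynomial $A$ then becomes an operator which acts on the $\pi$-component of $P_W$ by $A(\pi)$.

By Shintani's formula \cite{Sh}, the functions $W_\lambda=s_\lambda W^0$ are orthonormal, and the $p$-component of $W_\lambda$ is supported on $U(\mb Q_p)p^{\lambda_p}\GL_n(\mb Z_p)$. Thus $\langle AW^0,A'W^0\rangle=\langle A,A'\rangle$.

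We sort the Poincar\'e series by the last row of $\gamma$:
\[
P_W(g)=\sum_{0\ne v\in\mb Q^n}F_W(v,g),\qquad F_W(v,g)=\sum_{\ev\gamma=v}W(\gamma g).
\]
Note that $F_W(v\gamma,g)=F_W(v,\gamma g)$ for $\gamma\in\GL_n(\mb Q)$. Unfolding to the stabiliser of $\ev$ and applying Parseval's identity along each column of $U$ in turn, as in the Whittaker expansion of a cusp form, gives
\begin{equation}\label{parseval}
\int_{\mc X}\sum_vF_W(v,g)\ol{F_{W'}(v,g)}\,dg=\langle W,W'\rangle .
\end{equation}

To $g=(g_\infty,g_f)$ we attach the lattice $\Lambda_g=\{v\in\mb Q^n:vg_f\in\widehat{\mb Z}^n\}$, with the length $|v|=|vg_\infty|$. Let $\mc N_g(\delta)$ count its vectors of length at most $\delta$.

Suppose that $F_{W_\lambda}(v,g)\ne0$. Then $v\in\Lambda_g$ and $|vg_\infty-\ev|\leqs\frac1{10}$. By strong approximation for $U$, the lattice $\Lambda_g$ is isometric to $\mb Z^n\operatorname{diag}(m_1,\dots,m_n)^{-1}ub$. Here $u\in U(\mb R)$, $\|b-1\|\leqs\frac1{10}$, and the $m_i$ are integers with product $m(\lambda)$. Counting one coordinate at a time, we get
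\begin{equation}\label{lattice}
\mc N_g(1)\leqs4^nm(\lambda),\qquad\mc N_g\Big(\frac1{2m(\lambda)}\Big)=1,\qquad\operatorname{covol}\Lambda_g\geqs\frac{2^{-n}}{m(\lambda)}.
\end{equation}

Write $F_A$ for $F_{AW^0}$. Integrating over $\xi$ in the definition of $\mb P$ gives
\[
\E[A\ol{A'}]=\int_{\mc X}\sum_{v,v'}\Phi\big(Q(v-v')g_\infty\big)F_A(v,g)\ol{F_{A'}(v',g)}\,dg .
\]
By \eqref{parseval} the terms $v=v'$ give $\langle A,A'\rangle$. By Cauchy--Schwarz the rest is at most $(\mc E(A)\mc E(A'))^{1/2}$, where
\[
\mc E(A)=\int_{\mc X}\big(\mc N_g(\delta_0)-1\big)\sum_v|F_A(v,g)|^2dg,\qquad\delta_0=\sqrt n/Q .
\]
By \eqref{lattice} this vanishes when $A$ has length at most $Q^{1/2}$, which proves the first statement. For the second we must show that $\mc E(A)\ll Q^{-1/2}$ for admissible $A$.

We introduce auxiliary families. For $0<\delta\leqs1$, $h\in\mb N$ and $a\in(\mb Z/h\mb Z)^n$ put
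\[
W_{\xi,a}(g)=e^{2\pi i\xi\cdot\ev g_\infty/\delta}\,W(g)\prod_{p\mid h}1_{\ev g_p\in a+h\mb Z_p^n},
\]
and define
\begin{equation}\label{aux}
\begin{split}
\mc Q_{\delta,h}(A)&=\sum_a\int\|P_{(AW^0)_{\xi,a}}\|^2\,\widehat\Phi(\xi)\,d\xi\\
&=\int_{\mc X}\sum_{v-v'\in h\Lambda_g}\Phi\Big(\frac{(v-v')g_\infty}\delta\Big)F_A(v,g)\ol{F_A(v',g)}\,dg .
\end{split}
\end{equation}

\begin{prop}[Small conductors]\label{small}
If $A$ is admissible, $h$ is even and $h/\delta\leqs\exp(O(n\ell))$, then $\mc Q_{\delta,h}(A)\leqs\exp(O(n\ell^3))$.
\end{prop}

\subsection{Bounding the error term $\mc E$}
Write $F=F_A$. Let $\Gamma=n^{c_0+4}$, $\Delta_i=e^{-n\ell}\Gamma^{-i}$ for $0\leqs i\leqs n$, and $\Delta=\Delta_n=\exp(-O(n\ell))$.

If $g$ contributes to $\mc E(A)$, the first successive minimum of $\Lambda_g$ is at most $\delta_0<\Delta$. By \eqref{lattice} the last is at least $e^{-O(n)}>\Delta_0$. Hence some interval $(\Delta_{i+1},\Delta_i]$ contains no successive minimum. It follows that there is a subspace $0\ne V\ne\mb Q^n$ such that
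\begin{equation}\label{type}
\begin{gathered}
V\text{ is spanned by vectors of }\Lambda_g\text{ of length at most }\Delta_{i+1},\\
\text{and every vector of }\Lambda_g\setminus V\text{ is at distance at least }\Delta_i/2\text{ from }V_{\mb R}.
\end{gathered}
\end{equation}
For given $g$ and $i$ there is at most one such $V$. We fix $i$ and bound the contribution of the $g$ for which it exists.

Let $U_V$ be the abelian group of matrices $1+E$ with $\mb Q^nE\subset V$ and $VE=0$. Multiplying $g$ on the left by $U_V(\mb A)$ does not change the Euclidean lattices
\[
\Lambda'=\Lambda_g\cap V,\qquad\Lambda''=\Lambda_g/\Lambda' .
\]
It therefore preserves \eqref{type} and $\mc N_g(\delta_0)$. By the transference theorem \cite{Ba}, the dual of $\Lambda''$ has a full set of independent vectors of length at most $2n/\Delta_i$.

Take $J=n^2$. Let $|\nabla^JF|^2$ be the sum of the squared moduli of all $J$-fold right derivatives of $F$ by elementary matrices. By \eqref{deriv} and \eqref{parseval},
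\begin{equation}\label{grad}
\int_{\mc X}\sum_v|\nabla^JF(v,g)|^2dg\leqs n^{(2c_0+2)J}\exp(O(n^2)).
\end{equation}

\subsubsection{The terms with $v\in V$}
Here $F(v,\cdot)$ is left invariant under $U_V(\mb Q)$. We claim that its mean over $U_V(\mb Q)\backslash U_V(\mb A)$ is zero. By unfolding, it suffices to show that $\psi$ is non-trivial on $U\cap U_{V'}$ for each proper subspace $V'$ containing $\ev$. After conjugating by $U(\mb Q)$ we may assume that $V'$ is spanned by standard basis vectors. For some $j$ it then contains the $(j+1)$st but not the $j$th. So $U_{V'}$ contains the $j$th simple root group, which proves the claim.

By its invariance at the finite places, $F(v,(1+E)g)$ is a function on the real torus with period lattice $2\operatorname{Hom}(\Lambda'',\Lambda')$. This lattice has a full set of independent vectors $E$ for which $g_\infty^{-1}Eg_\infty$ has Hilbert--Schmidt norm at most $4n/\Gamma$. Every non-zero frequency therefore has length at least $\Gamma/4n$. So on each torus
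\[
\int|F|^2\leqs(n/\Gamma)^{2J}\int|\nabla^JF|^2 .
\]
We unfold to the stabiliser of $(v,V)$ and integrate over these tori first. By \eqref{lattice} and \eqref{grad}, the contribution to $\mc E(A)$ is at most $n^{-4J}\exp(O(n^2))\ll Q^{-1}$.

\subsubsection{The terms with $v\notin V$}
The image of $v$ in $\Lambda''$ has length at most $2$. It is therefore $r$ times a primitive vector, with $r\leqs4/\Delta$. We fix $r$.

Let $\omega$ be the shortest integral linear form on $\Lambda''$ with $\omega(v)=r$. It is unique outside a null set of $g$. The dual of $\Lambda''$ has a basis of vectors of length at most $2n^2/\Delta$, so B\'ezout's identity gives $|\omega|\leqs n^{O(1)}\Delta^{-2}\leqs\Delta^{-3}$.

For $x\in V_{\mb R}$ let $u_x\in U_V(\mb R)$ be the map $z\mapsto z+\omega(z)x/r$. If $w\in2r\Lambda'$ then $u_w$ is rational, sends $v$ to $v+w$, preserves $\Lambda_g$, and is trivial on $\Lambda_g/2\Lambda_g$. Consequently
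\begin{equation}\label{shift}
F(v+w,g)=F(v,u_wg)\qquad(w\in2r\Lambda'),
\end{equation}
where on the right $u_w$ acts only at the real place.

The substitution $g\mapsto u_xg$ preserves $V$, $r$ and $\omega$, and translates $vg_\infty$ by $xg_\infty$. By the invariance of Haar measure, the integral over the pairs $(v,g)$ under consideration decomposes into Lebesgue integrals over these orbits, each a copy of $V_{\mb R}$. On one orbit put $f(x)=F(v,u_xg)$. The orbit contributes at most $\mc N_g(\delta_0)\int|f|^2$ to $\mc E(A)$, and we may assume that $\mc N_g(\delta_0)>1$.

Now take $\delta=\Delta^4$ and $h=2r$ in \eqref{aux}. For every $g$ the inner sum there is a positive semidefinite form. When \eqref{type} holds, it links only vectors in the same coset of $V$. So we decrease $\mc Q_{\delta,2r}(A)$ by keeping only the $g$ and the cosets under consideration. By \eqref{shift}, our orbit contributes to what remains exactly
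\[
\int_{V_{\mb R}}|\widehat f(\zeta)|^2m(\zeta)\,d\zeta,\qquad m(\zeta)=\sum_{w\in2r\Lambda'}\Phi(wg_\infty/\delta)\cos(2\pi\zeta\cdot w)\geqs0 .
\]
For $|\zeta|\leqs1/(6\sqrt n\delta)$ we have $m(\zeta)\geqs m(0)/2$. Moreover, for a small constant $c>0$,
\[
m(0)\geqs\tfrac12\mc N_g(c\delta/r)\gg\frac\delta{r\delta_0}\,\mc N_g(\delta_0).
\]
The last step follows on translating the ball of radius $\delta_0$ by multiples of one of its non-zero lattice vectors. This is the source of our saving.

The frequencies $|\zeta|>1/(6\sqrt n\delta)$ contribute at most $(\sqrt n\delta|\omega|)^{2J}\int|\nabla^JF|^2$ to $\int|f|^2$. Since $\delta|\omega|\leqs\Delta$, their total contribution to $\mc E(A)$ is $O(Q^{-1})$ by \eqref{lattice} and \eqref{grad}. Summing over $i$ and $r$, we conclude that
\[
\mc E(A)\leqs\frac{\exp(O(n\ell))}Q\Big(1+\max_{r\leqs4/\Delta}\mc Q_{\Delta^4,2r}(A)\Big).
\]
By Proposition \ref{small} this is $Q^{-1+o(1)}$, and Theorem \ref{mvt} follows.

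\section{Proof of Proposition \ref{small}}\label{ssmall}

We wish to apply Lemma \ref{crude} to each member of the auxiliary family. This requires a bound for the conductors, and some care at the primes dividing $h$, where the congruence does not commute with the Hecke operators. For a function $\Psi(\pi)\geqs0$ define a seminorm by
\[
\|W\|_\Psi^2=\sum_a\int\!\!\int\Psi(\pi)^2\,dm_{W_{\xi,a}}(\pi)\,\widehat\Phi(\xi)\,d\xi ,
\]
so that $\mc Q_{\delta,h}(A)=\|AW^0\|_1^2$.

We use the local theory of Godement and Jacquet \cite{GJ}. Let $\varphi$ be supported in $M_n(\mb Z_p)$ and invariant under translation by $dM_n(\mb Z_p)$, where $v_p(\det d)=c$. Let $f$ be a matrix coefficient of $\pi_p$. Then
\begin{equation}\label{GJ}
\frac1{L_p(s,\pi)}\int\varphi(x)f(x)|\det x|^{s+\frac{n-1}2}d^\times x
\end{equation}
is a polynomial in $p^{-s}$. If it is non-zero, its degree is at most $c-v_p(q_\pi)$. This follows from the local functional equation, since $v_p(\det x)\geqs-c$ on the support of $\widehat\varphi$.

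\subsection{Bounding the conductor}

\begin{lem}\label{cond}
For integers $1\leqs b\leqs n$ and $h\geqs1$, and for $0<\delta\leqs1$,
\[
\|W_\lambda\|_{C(\pi)^b}\leqs\exp(O(n\ell b))\,(h/\delta)^b\,m(\lambda)^{1/2}.
\]
\end{lem}

\begin{proof}
Put $W=(W_\lambda)_{\xi,a}$. At each prime, $W$ is fixed by the group of $k\in\GL_n(\mb Z_p)$ with $k\equiv1\bmod 2\mb Z_p$ and $ak\equiv a\bmod h\mb Z_p$. Taking $\varphi$ in \eqref{GJ} to be the indicator of this group shows that $q_\pi\leqs2^nh$ on the support of $m_W$.

At the real place we use the operator $\mc D_z=|\det g|^{-z'}\det(g)\det(\partial/\partial g_{ij})|\det g|^{z'}$, where $z'=z-\frac{n-1}2$ and $|z|=1$. By Capelli's identity \cite{HU} it is central in the enveloping algebra. It is a sum of words of length at most $n$ in the elementary matrices, with coefficients of total size $\exp(O(n\ell))$. On a representation with infinitesimal character $(z_1,\dots,z_n)$ it acts by $\prod_j(z+z_j)$.

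We have $\prod(3+|\kappa_j|)\leqs e^{O(n)}\prod\max(1,|z_j|)$. Jensen's formula therefore gives
\[
\int\prod_j(3+|\kappa_j|)^{2b}\,dm_W\leqs e^{O(nb)}\max_{|z|=1}\|P_{\mc D_z^bW}\|^2\leqs e^{O(nb)}m(\lambda)\max_{|z|=1}\|\mc D_z^bW\|^2,
\]
where the last step is Cauchy--Schwarz with \eqref{parseval} and \eqref{lattice}.

The point is that $\mc D_z^b$ has order only $b$ in the entries of the last row of $g$. In evaluating $\mc D_z^bW$ at a point, we may therefore replace $e^{2\pi i\xi\cdot\ev g_\infty/\delta}$ by its Taylor polynomial of degree $b$ at that point. Leibniz's rule and \eqref{deriv} then give
\[
\sum_a\|\mc D_z^bW\|^2\leqs\exp(O(n\ell b))(1+|\xi|/\delta)^{2b}.
\]
Integrating against $\widehat\Phi$ proves the lemma.
\end{proof}

\subsection{The primes dividing $h$}
The trivial bound for an Euler factor loses $\exp(O(n\ell))$, which we cannot afford at every $p\mid h$. Instead we express the Euler factor through operators which respect the congruence. Put $\sigma=\frac12+\frac12n^{-2}$.

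\begin{lem}\label{local}
Let $p$ be odd with $p^c\,\|\,h$, and let $\Re z\geqs\frac12+n^{-2}$. For every $\lambda$ and $\Psi$,
\[
\|W_\lambda\|_{\Psi|L_p(z,\pi)|}\leqs(8n^2)^c\sum_{j\geqs0}p^{-j\sigma}\|T_jW_\lambda\|_\Psi .
\]
\end{lem}

\begin{proof}
Fix $\xi$ and $a$ with $W=(W_\lambda)_{\xi,a}\ne0$. Suppose first that $\lambda_p$ has fewer than $n$ parts, so that $a$ is primitive at $p$. Let $\mc M$ be the set of $x\in M_n(\mb Z_p)$ with $ax\equiv a\bmod p^c$, and let $K_a=\mc M\cap\GL_n(\mb Z_p)$. Define $T_j'$ in the same way as $T_j$, but with $x$ running over $K_a\backslash\mc M$. We claim that
\begin{equation}\label{commute}
T_j'W=(T_jW_\lambda)_{\xi,a}.
\end{equation}
Both sides vanish unless $\ev g_p\equiv a\bmod p^c$. In that case, a coset $\GL_n(\mb Z_p)x$ with $W_\lambda(gx^{-1})\ne0$ contains exactly one $K_a$-coset on which $\ev g_px^{-1}\equiv a\bmod p^c$, and this coset lies in $\mc M$. This proves \eqref{commute}.

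If the $n$th part of $\lambda_p$ is $i$, with $0<i<c$, a central translation reduces to the previous case with $c-i$ in place of $c$. If $i\geqs c$ the congruence is automatic, and \eqref{commute} holds with $T_j'=T_j$.

Let $w\ne0$ be the $\pi$-component of $P_W$ and put $\zeta=p^{-s}$. By \eqref{GJ},
\[
\sum_j\langle T_j'w,w\rangle\zeta^j=\|w\|^2L_p(s,\pi)\prod_{i=1}^c(1-b_i\zeta)
\]
for some $b_i\in\mb C$. We average the logarithm of the modulus over the circle with centre $\zeta_0=p^{-z}$ and radius $|\zeta_0|/4n^2$. The disc lies in $|\zeta|\leqs p^{-\sigma}$, where $\log|L_p|$ is harmonic. The mean of $\log|1-b_i\zeta|$ is
\[
\log\max\big(|1-b_i\zeta_0|,\,|b_i\zeta_0|/4n^2\big)\geqs-\log(8n^2).
\]
Hence $|L_p(z,\pi)|\,\|w\|\leqs(8n^2)^c\sum_jp^{-j\sigma}\|T_j'w\|$. The lemma follows from \eqref{commute} and Minkowski's inequality.
\end{proof}

\subsection{Completion of the proof}
There are $e^{O(n)}$ choices of $\lambda$ with $m(\lambda)\leqs e^n$, so we may assume that $A=s_\lambda M(s_1)\cdots M(s_K)$. Write $s_\lambda=s_{\lambda'}s_{\lambda''}$, where $\lambda'$ is supported on the primes dividing $h$ and $\lambda''$ on the others. Similarly write
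\[
M(s_j)=\sum_{\substack{d\mid h^\infty\\d\text{ odd}}}\mu_\pi(d)M_{j,d},\qquad M_{j,d}=\sum_{(m,h)=1}\frac{\mu_\pi(m)}{(md)^{s_j}}\chi\Big(\frac{md}X\Big).
\]
The operators $s_{\lambda''}$ and $M_{j,d}$ commute with $W\mapsto W_{\xi,a}$, so they act on each $\pi$ by scalars. The Jacquet--Shalika bound gives $s_{\lambda''}(\pi)\ll\exp(O(n\ell))$. On GRH, with $z_j=s_j+w$,
\[
M_{j,d}(\pi)=\frac1{2\pi i}\int_{(n^{-2})}\widetilde\chi(w)X^w\,\frac{\prod_{p\mid h}L_p(z_j,\pi)}{d^{z_j}L(z_j,\pi)}\,dw .
\]
Here $|X^w|=e$. We bound $1/L$ by Lemma \ref{crude}, and $L_2$ trivially by $\exp(O(n\ell))$. Since $|\Im s_j|\leqs2e^{\ell^2}$, the factor $(1+|\Im z_j|)^{O(n\ell)}$ integrates against $|\widetilde\chi|$ to $\exp(O(n\ell^3))$. By Minkowski's inequality,
\[
\|AW^0\|_1\leqs\exp(O(n\ell^3))\sup_{z_1,\dots,z_K}\sum_{d_1,\dots,d_K}\frac{\|s_{\lambda'}\mu_\pi(d_1)\cdots\mu_\pi(d_K)W^0\|_\Psi}{(d_1\cdots d_K)^\sigma}.
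\]
In this bound the $\mu_\pi(d_j)$ are regarded as Hecke operators, $\Re z_j\geqs\frac12+n^{-2}$, and
\[
\Psi(\pi)=C(\pi)^b\prod_{j=1}^K\ \prod_{2<p\mid h}|L_p(z_j,\pi)|,\qquad b\ll\ell .
\]

We expand in the basis $W_\nu$ and remove the Euler factors one at a time by Lemma \ref{local}, expanding again after each step. At each odd $p\mid h$ this multiplies $s_{\lambda_p}$ by $2K$ elementary or complete symmetric polynomials. A factor of degree $j$ carries the weight $p^{-j\sigma}$.

Suppose a partition has $t$ distinct parts. By Pieri's rule, one such multiplication produces at most $(j+1)^{t+1}$ partitions, each with at most $2t+2$ distinct parts. Thus at most $(j+1)^{O(1+|\lambda_p|)}$ terms arise in total degree $j$.

We now apply Lemma \ref{cond} to each term. Its factor $m(\nu)^{1/2}$ contributes $e^{n/2}$, together with $p^{j/2}$ at each prime. We obtain
\[
\|AW^0\|_1\leqs\exp(O(n\ell^3))\,(8n^2)^{K\log h}\prod_{2<p\mid h}\ \sum_{j\geqs0}(j+1)^{O(1+|\lambda_p|)}p^{-j/2n^2}.
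\]
The inner sum is $\exp(O(\ell(1+|\lambda_p|)))$, and $\sum_{p\mid h}(1+|\lambda_p|)\ll n\ell$. The right hand side is therefore $\exp(O(n\ell^3))$, as required.

\end{document}
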